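# A Berger sphere shows that Riemannian submersions need not preserve positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pro and Wilhelm proved that a compact manifold of positive Ricci curvature can admit a Riemannian submersion onto a manifold with some arbitrarily negative Ricci curvatures. We show that a classical object already has this property: a Berger sphere, divided by the Hopf circle action from the opposite side. The proof consists of the connection of a left-invariant metric on $S^3$ and O'Neill's formula at one point.

## 1. Introduction

Let $\pi:M\to B$ be a Riemannian submersion. Let $x,y$ be orthonormal horizontal vectors, and let $\tilde y$ be any horizontal field extending $y$. O'Neill's formula [O] states that

$$
\sec_B(\pi_*x,\pi_*y)=\sec_M(x,y)+3\,\big|(\nabla_x\tilde y)^{\mathrm{vert}}\big|^2 . \tag{1}
$$

So Riemannian submersions preserve positive sectional curvature. Answering a question of Wraith, Pro and Wilhelm showed that this fails for Ricci curvature.

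**Theorem 1** (Pro–Wilhelm [PW]). *For any $C>0$ there is a Riemannian submersion $\pi:M\to B$ for which $M$ is compact with positive Ricci curvature and $B$ has some Ricci curvatures less than $-C$.*

**Known proofs.** I know of two constructions.

* Pro and Wilhelm use a warped product $S^2\times_\nu F$, of dimension at least four. They insert a thin band of negative curvature into the round $S^2$. They then build a compensating warping function interval by interval, subject to differential inequalities, and finally shrink the fibre. Pro's thesis [Pr] extends this construction, and Dafflon [D] gives a detailed exposition.

* El-Hasan, Phelan and Wilhelm [EPW] prove a more general result. Any Riemannian submersion from a compact manifold with $\mathrm{Ric}>0$ onto a base of dimension at least two can be made into an example by a $C^1$-small perturbation. They also treat intermediate Ricci curvatures. Their proof deforms the metric using two cutoff functions with controlled Hessians and estimates the resulting curvature.

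Both constructions create negative curvature in the base by a local deformation, and must then keep the Ricci curvature of the total space positive.

**What is new.** No local deformation is needed. Regard $S^3$ as the group of unit quaternions, with the left-invariant vector fields

$$
Z(q)=qi,\qquad X(q)=qj,\qquad Y(q)=qk .
$$

The *Berger metric* $g_\tau$, for $\tau>0$, makes these fields orthogonal, with

$$
|X|^2=|Y|^2=1,\qquad |Z|^2=\tau .
$$

One usually divides by the flow $q\mapsto qe^{it}$ of $Z$, which gives a round sphere. We divide by $q\mapsto e^{it}q$ instead. This action is free, and it is isometric because $g_\tau$ is left-invariant. Its quotient map is therefore a Riemannian submersion

$$
\pi:(S^3,g_\tau)\longrightarrow B_\tau\cong S^2 .
$$

**Theorem 2.** *Let $\frac32<\tau<2$. Then $(S^3,g_\tau)$ has $\mathrm{Ric}\ge 4-2\tau>0$, while the Gauss curvature of $B_\tau$ at $\pi(1)$ is $\frac{12}{\tau}-8<0$.*

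Theorem 1 follows at once. The proof uses no warping function, cutoff, gluing or estimate. The example is real analytic, and its total space is homogeneous and of the least possible dimension.

The ingredients are classical. The curvature of Berger metrics is textbook material (see [M] or [Pe]), although we recompute it below. Submersions of $S^3$ along right-invariant fields are also known; see for instance [LM, Example 2.5]. The contribution is the observation that they prove Theorem 1, which I have not found in the literature. We do not reprove the density theorem of [EPW].

Section 2 is the entire proof. Nothing after it is needed for Theorems 1 and 2.

## 2. The proof

**The total space.** We have $[X,Y]=2Z$, $[Y,Z]=2X$ and $[Z,X]=2Y$. The Levi-Civita connection of $g=g_\tau$ is given by $\nabla_XX=\nabla_YY=\nabla_ZZ=0$ and

$$
\begin{aligned}
\nabla_XY&=Z, &\qquad \nabla_XZ&=-\tau Y, &\qquad \nabla_ZX&=(2-\tau)Y,\\
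\nabla_YX&=-Z, & \nabla_YZ&=\tau X, & \nabla_ZY&=-(2-\tau)X,
\end{aligned}
$$

since these formulas define a torsion-free metric connection. Hence

$$
\begin{aligned}
R(X,Y)Y&=-\nabla_YZ-2\nabla_ZY=(4-3\tau)X,\\
R(X,Z)Z&=\tau\nabla_ZY+2\nabla_YZ=\tau^2X .
\end{aligned}
$$

Likewise $R(Y,X)X=(4-3\tau)Y$ and $R(Y,Z)Z=\tau^2Y$. So

$$
\sec(X,Y)=4-3\tau,\qquad \sec(X,Z)=\sec(Y,Z)=\tau,
$$

and the Ricci tensor is diagonal in the frame $X,Y,Z$, with eigenvalues $4-2\tau,\ 4-2\tau,\ 2\tau$.

**The base.** The fibres of $\pi$ are tangent to $V(q)=iq$. The flow of $V$ consists of left translations, so $[V,X]=0$. At the point $q=1$ we have $V=Z$. Thus at this point $X$ and $Y$ are horizontal, $|V|^2=\tau$, and

$$
\nabla_XV=\nabla_VX=\nabla_ZX=(2-\tau)Y .
$$

Let $\tilde Y$ be a horizontal field extending $Y(1)$. Differentiating $g(\tilde Y,V)=0$ gives, at $q=1$,

$$
g(\nabla_X\tilde Y,V)=-g(Y,\nabla_XV)=\tau-2 .
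$$

By (1), the Gauss curvature of $B_\tau$ at $\pi(1)$ is

$$
K=4-3\tau+\frac{3(2-\tau)^2}{\tau}=\frac{12}{\tau}-8 . \tag{2}
$$

This proves Theorem 2. ∎

**Proof of Theorem 1.** Take $\tau=\frac74$, so that $\mathrm{Ric}\ge\frac12$ on $S^3$ and $K=-\frac87$. Divide both metrics by $C$. The map $\pi$ is still a Riemannian submersion, and its total space has $\mathrm{Ric}\ge C/2>0$. The base is a surface, so its Ricci curvature at $\pi(1)$ equals its Gauss curvature, which is $-8C/7<-C$. ∎

## 3. Remarks

**Why it works.** As $\tau$ grows, the plane spanned by $X$ and $Y$ becomes negatively curved once $\tau>\frac43$, while the Ricci curvature stays positive until $\tau=2$. For the usual Hopf fibration, O'Neill's correction term is $3\tau$, and it hides this negative curvature. For the opposite fibration, the correction at $q=1$ is $3(2-\tau)^2/\tau$, which vanishes at $\tau=2$. For $\tau$ slightly less than $2$, the base therefore inherits the negative curvature.

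**Normalization.** As $\tau\uparrow2$, the scale-invariant ratio

$$
\frac{K}{\min\mathrm{Ric}}=\frac{12/\tau-8}{4-2\tau}
$$

tends to $-\infty$. So the same family proves Theorem 1 under the additional normalization $\min\mathrm{Ric}_M=1$.

**Dimension.** A base with nonzero Ricci curvature has dimension at least two. A Riemannian submersion between manifolds of equal dimension is a local isometry. Hence every example has $\dim M\ge3$.

**An independent check of (2).** Write $q=e^{it}\cos r+e^{i(t+\theta)}\sin r\,j$, so that $V=\partial_t$. Then

$$
g_\tau=dr^2+\cos^2r\,dt^2+\sin^2r\,(dt+d\theta)^2+(\tau-1)\big(\cos2r\,dt-\sin^2r\,d\theta\big)^2 .
$$

Completing the square in $dt$ shows that $B_\tau$ has the metric $dr^2+\varphi^2d\theta^2$, where

$$
\varphi=\frac{\sqrt\tau\,\sin r\cos r}{\sqrt{1+(\tau-1)\cos^22r}}=r+\Big(\frac43-\frac2\tau\Big)r^3+\cdots .
$$

Its curvature $-\varphi''/\varphi$ tends to $12/\tau-8$ as $r\to0$, in agreement with (2).

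## 4. Supplement: the other statements of Pro and Wilhelm

Beyond Theorem 1, Pro and Wilhelm note that their fibre can be any closed manifold with positive Ricci curvature, and that their base is $C^1$-close to the unit sphere. They also prove that the base cannot have $\mathrm{Ric}\le 0$ everywhere. For completeness we give short proofs of these statements, independent of Section 2.

For the first we keep their idea of a warped product with a small fibre, but replace the piecewise construction by closed formulas.

**Proposition 3.** *Let $(F^k,g_F)$ be closed with $\mathrm{Ric}\ge1$, and let $C,\varepsilon>0$. There are a metric $h$ and a positive function $f$ on $S^2$ such that:*

* *$h$ is $\varepsilon$-close in $C^1$ to the unit round metric $h_0$;*
* *$h$ has curvature less than $-C$ at some point;*
* *the metric $h+f^2g_F$ on $S^2\times F$ has $\mathrm{Ric}\ge1-\varepsilon$.*

*Proof.* Let $z\in[-1,1]$ be the height function and put $\rho=\sqrt{1-z^2}$, so that $h_0=dz^2/\rho^2+\rho^2d\theta^2$. For $0<a\le\frac12$ and $\delta,\lambda>0$, define $w(z)$, $P(z)$, $h$ and $f$ by

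$$
w''=\frac{a}{\rho^2+\delta},\qquad w(\pm1)=1,\qquad P(z)=\int_z^1 2s\,w(s)^{-k}\,ds,
$$

$$
h=\frac{dz^2}{P}+P\,d\theta^2,\qquad f=\lambda w .
$$

The constants in $O(\cdot)$ below depend only on $k$.

*The metric.* The function $w$ is smooth and even, and $0<w''\le a\rho^{-3}$. Integrating gives $0\le w'\le az/\rho$ on $[0,1)$, and hence $1-a\rho\le w\le1$. So $P$ is smooth and even, with $P(\pm1)=0$.

The smooth function $Q=P/\rho^2$ is a weighted average of $w^{-k}$ over $[|z|,1]$. Therefore

$$
1\le Q\le 1+O(a\rho),\qquad Q'=\frac{2z\,(Q-w^{-k})}{\rho^2}=O(a/\rho).
$$

Since $Q(\pm1)=1$, the metric $h=Qh_0+\rho^{-2}(Q^{-1}-Q)\,dz^2$ is smooth at the poles. In the $h_0$-orthonormal coframe $\omega_1=dz/\rho$, $\omega_2=\rho\,d\theta$,

$$
h-h_0=(Q^{-1}-1)\,\omega_1^2+(Q-1)\,\omega_2^2 .
$$

With respect to $h_0$ we have $|dz|=\rho$ and $|\nabla\omega_i|\le1/\rho$. It follows that $\|h-h_0\|_{C^1}=O(a)$.

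*The curvature.* The Gauss curvature of $h$ is

$$
K=-\tfrac12P''=w^{-k}-kzw'w^{-k-1}.
$$

The $h$-Hessian of $w$ has eigenvalues $\frac12P'w'$ and $\frac12P'w'+Pw''$. By the warped product formulas [B, 9.106], the mixed Ricci curvatures of $h+f^2g_F$ vanish, and the horizontal Ricci tensor is $Kh-\frac kw\operatorname{Hess}w$. Its eigenvalues are

$$
w^{-k}\qquad\text{and}\qquad w^{-k}-kPw''/w .
$$

Both are at least $1-O(a)$, because $Pw''\le aQ$. By the same formulas, the vertical Ricci curvatures are at least

$$
\frac1{\lambda^2w^2}-\frac{\Delta w}{w}-(k-1)\frac{|\nabla w|^2}{w^2}. \tag{3}
$$

Fix $a$ so small that $\|h-h_0\|_{C^1}<\varepsilon$ and both horizontal eigenvalues exceed $1-\varepsilon$, for every $\delta$. At the pole $z=1$,

$$
K=1-ka\int_0^1\frac{ds}{1+\delta-s^2}\longrightarrow-\infty\qquad\text{as }\delta\to0 .
$$

Fix $\delta$ so that $K<-C$ there. Finally, take $\lambda$ so small that (3) is at least $1$ everywhere. ∎

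For the second statement we use the same curvature identity as [PW], but evaluate it at a maximum point instead of integrating it along an almost closed geodesic.

**Proposition 4** ([PW, Theorem 2]). *Let $\pi:M\to B$ be a Riemannian submersion with $M$ compact, $\mathrm{Ric}_M>0$ and $\dim B>0$. Then $B$ has some positive Ricci curvature.*

*Proof.* Let $A$ and $T$ be O'Neill's tensors. Let $\{E_j\}$ and $\{U_i\}$ be orthonormal bases of the horizontal and vertical spaces, and let $N=\sum_iT_{U_i}U_i$ be the mean curvature field of the fibres. For horizontal $x$, the traced O'Neill equations [B, 9.36] read

$$
\mathrm{Ric}_M(x,x)=\mathrm{Ric}_B(\pi_*x,\pi_*x)-2\sum_j|A_xE_j|^2-\sum_i|T_{U_i}x|^2+g(\nabla_xN,x).
$$

If $N\equiv0$, take any horizontal unit vector $x$. Otherwise take $x=N/|N|$ at a point where $|N|$ is maximal, so that $g(\nabla_xN,x)=x(|N|)=0$. In both cases $\mathrm{Ric}_B(\pi_*x,\pi_*x)\ge\mathrm{Ric}_M(x,x)>0$. ∎

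## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[D] A. Dafflon, *Riemannian submersions and positive Ricci curvature*, Master's thesis, University of Fribourg, 2025.

[EPW] H. M. El-Hasan, R. Phelan and F. Wilhelm, *Do Riemannian submersions preserve positive intermediate Ricci curvature?*, arXiv:2507.17839.

[LM] A. M. Lerma and J. M. Manzano, *Compact stable surfaces with constant mean curvature in Killing submersions*, arXiv:1604.00542.

[M] J. Milnor, *Curvatures of left invariant metrics on Lie groups*, Adv. Math. 21 (1976), 293–329.

[O] B. O'Neill, *The fundamental equations of a submersion*, Michigan Math. J. 13 (1966), 459–469.

[Pe] P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.

[Pr] C. Pro, *On Riemannian Submersions and Diffeomorphism Stability*, Ph.D. thesis, University of California, Riverside, 2012.

[PW] C. Pro and F. Wilhelm, *Riemannian submersions need not preserve positive Ricci curvature*, Proc. Amer. Math. Soc. 142 (2014), 2529–2535; arXiv:1206.3766.
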